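# The Species–Area Law of the Planar Neutral Model at All Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the voter model on $\mathbb Z^2$ with a small mutation rate $\alpha$, Bramson, Cox and Durrett (1996) determined the behaviour of the number of species in a square of area $A=\alpha^{-r}$, with $r$ fixed. The count is bounded for $r<1$ and proportional to the area for $r\ge1$. Its unbounded sublinear growth therefore takes place entirely between these two cases. Here we close the gap with a single asymptotic formula for the mean, valid uniformly in $A$. The curve passes through a regime in which it is asymptotic to $2\log(1/\alpha)/\log(1/(\alpha A))$, and it becomes linear at an area smaller than $1/\alpha$ by a factor of order $\log(1/\alpha)\log\log(1/\alpha)$. Whenever the mean diverges, we also find the asymptotic variance and prove a central limit theorem. As an application, we show that abundances in the intermediate regime follow MacArthur's broken-stick law.

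*Key words and phrases:* species–area curve; voter model with mutation; coalescing random walks; Kingman's coalescent; negative association; Stein's method.

*AMS 2020 Subject Classification:* Primary 60K35; Secondary 60F05, 60J90, 92D40.

## 1 Introduction and main results

Let each site of $\mathbb Z^2$ hold one individual. At rate $1$ the individual is replaced by a copy of a nearby one, and at rate $\alpha$ by a member of a new species. This is the voter model with mutation, known in ecology as the spatial neutral model. We study the number $S$ of species present at equilibrium in a square of $A$ sites when $\alpha$ is small. The function $A\mapsto\mathbb ES$ is the *species–area curve*.

Durrett and Levin [13] proposed the model as an explanation of observed species–area curves. Bramson, Cox and Durrett [6] analysed it for nearest neighbour dispersal and $A=\alpha^{-r}$. They showed that $S$ stays bounded for fixed $r<1$, and that it is asymptotic to $\alpha A\log^2(1/\alpha)/(2\pi)$ for fixed $r\ge1$. These two statements do not describe how the curve passes from bounded values to linear growth, or where linear growth begins. The sublinear part of the curve has since been studied by simulation and by approximation schemes, with conflicting conclusions; see [21, Section II.D] and [20]. For a well-mixed population, the number of species is asymptotically normal by a theorem of Watterson [25]. We know of no such theorem for the planar model.

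The aim of this paper is to determine $\mathbb ES$ at every scale, and the fluctuations of $S$ at every scale where $\mathbb ES\to\infty$. Two kinds of species contribute. Young species arose in or near the square, and their number has Poisson-type fluctuations. Old species arose far away, and their number behaves like the block count of Kingman's coalescent.

The main difficulty lies with the old species. Their genealogy is close to Kingman's coalescent, but the error in the merger rates can be much larger than the fluctuations we wish to detect. We handle this with covariance inequalities which bound the *variances* of the error terms.

### 1.1 Terminology

The *dispersal kernel* $p$ is a fixed symmetric probability distribution on $\mathbb Z^2\setminus\{0\}$. We assume that its support is finite and generates $\mathbb Z^2$, and that its covariance matrix is $\sigma^2I$. Nearest neighbour dispersal has $\sigma^2=1/2$.

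**Definition 1.1** (lineages and species). Attach to each site $x$ independent Poisson processes on $[0,\infty)$: arrows to $x+v$ at rate $p(v)$, and marks at rate $\alpha$. A *lineage* follows every arrow out of the site it occupies and dies at the first mark it encounters. Two sites belong to the same *species* if the lineages started from them at time $0$ die at the same mark.

Time here runs into the past. By the usual duality, Definition 1.1 gives the equilibrium partition of $\mathbb Z^2$ into species [6].

Let $B=\{1,\dots,L\}^2$ and $A=L^2$, and let $S$ be the number of species meeting $B$. Put
$$
\lambda:=\log\frac1\alpha,\qquad r:=\frac{\log A}{\log(eA+1/\alpha)}\in[0,1),\qquad \Psi(r):=\sum_{k\ge1}(2k-1)\,r^{k(k-1)/2},
$$
and
$$
M_1:=\frac{\alpha A\lambda^2}{4\pi\sigma^2},\qquad M_2:=\Psi(r).
$$
We have $\Psi(0)=1$, and comparison with an integral gives
$$
\Psi(r)\sim\frac{2}{\log(1/r)}\sim\frac2{1-r},\qquad r\uparrow1. \tag{1.1}
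$$
Unless stated otherwise, limits are taken as $\alpha\to0$, and $L$ may depend on $\alpha$.

### 1.2 The mean and the fluctuations of the number of species

**Theorem 1.2** (the species–area law). *We have*
$$
\lim_{\alpha\to0}\ \sup_{L\ge1}\left|\frac{\mathbb ES}{M_1+M_2}-1\right|=0.
$$

In particular, $\mathbb ES\to\infty$ if and only if $\liminf(\log A)/\lambda\ge1$.

**Theorem 1.3** (variance asymptotics and CLT). *If $\liminf(\log A)/\lambda\ge1$, then*
$$
\operatorname{Var}S\sim M_1+\tfrac13M_2
\qquad\text{and}\qquad
\frac{S-\mathbb ES}{\sqrt{\operatorname{Var}S}}\xrightarrow{\ d\ }N(0,1).
$$

**Remark 1.4.**

(i) (the range of Theorem 1.3) The hypothesis cannot be weakened. If it fails, then $\mathbb ES$ is bounded along a subsequence, and so is $\operatorname{Var}S$ by Lemma 2.1. An integer-valued variable with bounded variance is not asymptotically normal.

(ii) (centring) We do not obtain rates of convergence. In particular, we do not claim that $\mathbb ES$ can be replaced by $M_1+M_2$ in the CLT.

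### 1.3 A corollary

The two terms in Theorem 1.2 balance at the area
$$
A_*:=\frac{8\pi\sigma^2}{\alpha\lambda\log\lambda}.
$$

**Corollary 1.5** (the three unbounded regimes).

(a) *If $\log A\sim\lambda$ and $A/A_*\to0$, then*
$$
\mathbb ES\sim\frac{2\log(1/\alpha)}{\log(1/(\alpha A))},\qquad \operatorname{Var}S\sim\tfrac13\mathbb ES.
$$

(b) *If $A/A_*\to a\in(0,\infty)$, then*
$$
\mathbb ES\sim(a+1)\frac{2\lambda}{\log\lambda},\qquad \operatorname{Var}S\sim\Big(a+\frac13\Big)\frac{2\lambda}{\log\lambda}.
$$

(c) *If $A/A_*\to\infty$, then $\mathbb ES\sim\operatorname{Var}S\sim M_1$.*

**Remark 1.6.**

(i) (the shape of the curve) The usual empirical fits take $\mathbb ES$ to be a power of $A$ or a linear function of $\log A$. In regime (a), it is the reciprocal of $\mathbb ES$ that is asymptotically linear in $\log A$.

(ii) (the species–area exponent) Durrett and Levin [13] estimated the exponent by the slope of the log–log chord from $A=1$ to $A=1/\alpha$, which is asymptotic to $2\log\lambda/\lambda$. The sublinear part of the curve already ends at $A_*$. The chord from $1$ to $A_*$ has slope asymptotic to $\log\lambda/\lambda$, half of their value.

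### 1.4 Comparison with the literature

(i) (Results on the same model) For nearest neighbour dispersal and $A=\alpha^{-r}$ with $r$ fixed, the first order behaviour in Theorem 1.2 is that found in [6]. The appearance of Kingman's coalescent for a bounded number of planar walks is due to Cox and Griffeath [12]. To our knowledge, the intermediate regime, the crossover area $A_*$ and Theorem 1.3 are new. Abundances in large squares are treated in [7], and other diversity indices in [24].

(ii) (The factor $1/3$) Griffiths [14] showed that the block count of Kingman's coalescent at small times is asymptotically normal, with variance one third of its mean. See also [17].

(iii) (Methods) Negative correlation for coalescing walks goes back to Arratia [1]. Van den Berg and Kesten [3, 4] derived an approximate differential equation for the density, using correlation inequalities in [4] to bound a variance. Lemmas 2.1 and 2.7 follow their approach. Estimates like those of Lemma 2.4 go back to [10, 8].

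Lemma 2.2 uses Stein's method in the form based on covariances between a local term and a smooth function of the remaining sum, as in Bolthausen [5] and Cong, Xia and Yukich [11]. We bound these covariances by a deficit in the variance, as in [19, 2].

## 2 Auxiliary results and the proofs of the main results

Positive constants $C,c$ may depend on $p$ and may change from line to line. Inside logarithms, $|0|$ is read as $1$.

We use the following known estimates. The rate one walk $X$ with kernel $p$, started at $0$, satisfies
$$
\sup_x\Big|\mathbb P(X_t=x)-\frac{e^{-|x|^2/(2\sigma^2t)}}{2\pi\sigma^2t}\Big|\le Ct^{-3/2},
\qquad \mathbb P(|X_t|>d)\le Ce^{-d/\sqrt t},\qquad t\ge1; \tag{2.1}
$$
see [16, Chapter 2]. Next, let $\rho(t)$ be the probability that the origin is occupied at time $t$ when lineages start from all sites and marks are ignored. Then
$$
\rho(t)\sim\frac{\log t}{2\pi\sigma^2t},\qquad t\to\infty. \tag{2.2}
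$$
This is due to Bramson and Griffeath [10]; see [9] for general kernels.

Start lineages at time $0$ from a finite set $\zeta$, which is $B$ unless stated otherwise. Let $\eta_t$ be the set of sites occupied by live lineages at time $t$, and put $N_t=|\eta_t|$ and $n(t)=\mathbb EN_t$. Let $K_t$ be the number of marks hit by time $t$, so that $S=K_\infty$. Write $(\mathcal F_t)$ for the filtration of the arrows and marks.

For $0\le s\le t\le\infty$ with $s$ finite, let $\Pi(s,t)$ be the partition of $\eta_s$ into *families*: two sites are in the same family if their lineages meet, while alive, by time $t$. With sums over $F\in\Pi(s,t)$, put
$$
Q=\sum_F(|F|-1),\quad W=\sum_F\binom{|F|}2,\quad G=\sum_F\binom{|F|-1}2,\quad U=\sum_F\binom{|F|}3.
$$
Thus $Q$ is the number of mergers in $(s,t]$, and
$$
N_t=N_s-Q-(K_t-K_s),\qquad W=Q+G,\qquad G\le U,\qquad \sum_F(|F|-1)^2=Q+2G\le2W. \tag{2.3}
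$$

Recall that random variables are *negatively associated* if increasing functions of disjoint subcollections have nonpositive covariance.

**Lemma 2.1** (negative dependence). *Let $f,g$ be nondecreasing functions on $\{0,1,\dots\}$ which vanish at $0$.*

(a) *The indicators $\mathbf 1\{x\in\eta_t\}$ are negatively associated, and $\operatorname{Var}(K_t-K_s)\le\mathbb E(K_t-K_s)$.*

(b) *With sums over $F\in\Pi(s,t)$,*
$$
\operatorname{Cov}\Big(\sum_Ff(|F|),\sum_Fg(|F|)\Big)\le\mathbb E\sum_Ff(|F|)g(|F|).
$$
*The same holds if all sums are restricted to the families alive at time $t$.*

(c) *If $F(x)$ denotes the family containing $x\in\eta_s$, then*
$$
\operatorname{Var}\,\mathbb E\Big[\sum_Ff(|F|)\,\Big|\,\mathcal F_s\Big]\le\mathbb E\sum_{x\in\eta_s}\big(\mathbb E[f(|F(x)|)\mid\mathcal F_s]\big)^2.
$$

*Proof.* All variables are bounded in terms of $|\zeta|$, so we may assume $t<\infty$ and discretize time. Divide $[0,t]$ into short intervals, with $s$ among the endpoints. For each site and each interval, of length $a$ say, take an independent instruction: die with probability $\alpha a$, move by $v$ with probability $p(v)a$, and stay otherwise. As the mesh tends to zero, the lineages converge jointly in law to those of Definition 1.1, and the inequalities pass to the limit.

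Only finitely many instructions matter. Reimer's inequality [22] states that, on a finite product probability space,
$$
\mathbb P(E\,\square\,E')\le\mathbb P(E)\mathbb P(E').
$$
Here $E\,\square\,E'$ is the event that there are two disjoint sets of coordinates whose values force $E$ and $E'$ respectively.

The *end* of a lineage is the instruction at which it dies, or its position at time $t$ if it survives. For each possible end $e$, let $F_e$ be the family with that end, or the empty set if there is none. The instructions read by the lineages from $\zeta$ which end at $e$ force the family with end $e$ to contain $F_e$. Lineages with different ends read disjoint sets of instructions. Hence two increasing events determined by disjoint subcollections of $(|F_e|)_e$ occur disjointly whenever both occur. It follows that
$$
\text{the variables }|F_e|\text{ are negatively associated.} \tag{2.4}
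$$
This gives (a) and (b).

For (c), resample the instructions after time $s$ to obtain families $F'_e$. The variance in question equals $\operatorname{Cov}(\sum_ef(|F_e|),\sum_ef(|F'_e|))$. Write
$$
f(|F_e|)=\sum_{k\ge1}\big(f(k)-f(k-1)\big)\mathbf 1\{|F_e|\ge k\}.
$$
If $\{|F_e|\ge k\}$ and $\{|F'_{e'}|\ge k'\}$ both occur and $F_e\cap F'_{e'}=\emptyset$, then they occur disjointly. Indeed, lineages reaching distinct sites at time $s$ read disjoint instructions before $s$, and the two copies use separate instructions afterwards. The covariance is therefore at most
$$
\mathbb E\sum_{e,e'}f(|F_e|)f(|F'_{e'}|)\mathbf 1\{F_e\cap F'_{e'}\ne\emptyset\}\le\mathbb E\sum_{x\in\eta_s}f(|F(x)|)f(|F'(x)|).
$$
Conditional independence completes the proof. $\square$

By (a), $\mathbb Ee^{\theta N_t}\le\exp\{n(t)(e^\theta-1)\}$ for all real $\theta$. Also, the probability that several distinct sites are occupied is at most the product of their occupation probabilities. Consequently
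$$
\operatorname{Var}N_t\le n(t),\qquad \mathbb E(N_t-n(t))^4\le C(1+n(t))^2, \tag{2.5}
$$
and, for $j\le3$ and every $f\ge0$ on $\mathbb Z^2$,
$$
\mathbb E\Big[N_t^j\sum_{x\ne y\in\eta_t}f(x-y)\Big]\le C(1+n(t))^j\langle f\rangle_t,
\qquad
\langle f\rangle_t:=\sum_{x\ne y}\mathbb P(x\in\eta_t)\mathbb P(y\in\eta_t)f(x-y). \tag{2.6}
$$

Let $h^\alpha_T(x-y)$ be the probability that the lineages from $x$ and $y$ meet, while alive, by time $T$. Let $h_T$ be the same probability when marks are ignored. Then $e^{-2\alpha T}h_T\le h_T^\alpha\le h_T$.

**Lemma 2.2** (normal approximation for the number of mergers). *Let $\zeta$ be finite, and let $Q,W,G,U$ refer to $\Pi(0,T)$ with $T<\infty$. Put*
$$
d_x=\sum_{y\in\zeta\setminus\{x\}}h^\alpha_T(x-y),\qquad \mu=\mathbb EW=\frac12\sum_{x\in\zeta}d_x,\qquad \Delta=\mathbb EU+\sum_{x\in\zeta}d_x^2.
$$
*Then $|\mathbb EQ-\mu|\le\Delta$ and $|\operatorname{Var}Q-\mu|\le3\Delta$. Moreover, for all real $\theta$,*
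$$
\big|\mathbb Ee^{i\theta(Q-\mathbb EQ)}-e^{-\theta^2\mu/2}\big|\le C\theta^2(\Delta+\sqrt\mu)+|\theta|^3\mu.
$$

*Proof.* We again work in discrete time. The bound on the mean follows from (2.3). Lemma 2.1(b) gives
$$
\operatorname{Var}Q\le\mathbb EQ+2\mathbb EG\le\min(\mu+\Delta,\,2\mu). \tag{2.7}
$$

*Step (i). A lower bound on the variance.* Fix distinct $x,y\in\zeta$. Let $I$ be the indicator that they are in the same family, and put $h=\mathbb EI$. Generate their two lineages first. Independently, generate a coalescing system $\Xi$ from $\zeta\setminus\{x,y\}$. Let each lineage of $\Xi$ join the lineage of $x$ or $y$ as soon as it meets one of them. The result has the law of the system started from $\zeta$, and
$$
Q=I+Q(\Xi)+H,
$$
where $H$ counts the families of $\Xi$ all of whose members are diverted in this way.

Now $Q(\Xi)$ is independent of $I$, while $H\ge0$ and $\mathbb EH\le d_x+d_y-2h$. Hence
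$$
\operatorname{Cov}(Q,I)\ge h(1-h)-h\,\mathbb EH\ge h-h(d_x+d_y).
$$
Summing over pairs gives $\operatorname{Cov}(Q,W)\ge\mu-\sum_xd_x^2$. Since $(k-1)\binom{k-1}2\le3\binom k3$, Lemma 2.1(b) gives $\operatorname{Cov}(Q,G)\le3\mathbb EU$. As $Q=W-G$, we obtain $\operatorname{Var}Q\ge\mu-3\Delta$.

*Step (ii). Stein's identity.* Put $Q_e=(|F_e|-1)_+$ and $Q^e=Q-Q_e$. Let $g$ be a real function with bounded first and second derivatives. Then
$$
\begin{aligned}
\mathbb E[(Q-\mathbb EQ)g(Q)]={}&\sum_e\operatorname{Cov}(Q_e,g(Q^e))-\sum_e\mathbb EQ_e\,\mathbb E[g(Q)-g(Q^e)]\\
&+\sum_e\mathbb E[Q_e(g(Q)-g(Q^e))].
\end{aligned}
$$
The functions $w\mapsto\|g'\|_\infty w\pm g(w)$ are nondecreasing, so (2.4) gives
$$
|\operatorname{Cov}(Q_e,g(Q^e))|\le-\|g'\|_\infty\operatorname{Cov}(Q_e,Q^e).
$$
The first two sums together are therefore bounded in absolute value by
$$
\|g'\|_\infty\Big(\mathbb E\sum_eQ_e^2-\operatorname{Var}Q\Big)\le4\|g'\|_\infty\Delta.
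$$
When $Q_e\ge1$, we have
$$
|g(Q)-g(Q^e)-g'(Q)|\le\tfrac12\|g''\|_\infty+\|g'\|_\infty(Q_e-1).
$$
So the third sum is within $\frac12\|g''\|_\infty\mu+2\|g'\|_\infty\Delta$ of $\mathbb E[Qg'(Q)]$. By (2.7), the latter is within $\|g'\|_\infty\sqrt{2\mu}$ of $\mathbb EQ\,\mathbb Eg'(Q)$.

Apply these bounds to the real and imaginary parts of $e^{i\theta(w-\mathbb EQ)}$. The characteristic function $\varphi$ of $Q-\mathbb EQ$ then satisfies
$$
|\varphi'(\theta)+\theta\mu\varphi(\theta)|\le C|\theta|(\Delta+\sqrt\mu)+\theta^2\mu.
$$
Integrating this differential inequality proves the claim. $\square$

For $T\ge3$, define
$$
\omega_T(x):=\frac{1+\log_+(T/|x|^2)}{\log T}.
$$

**Lemma 2.3** (two and three lineages). *For $T\ge3$,*
$$
|h_T(x)-\omega_T(x)|\le C/\log T,\qquad\text{and hence}\qquad h_T\le C\omega_T. \tag{2.8}
$$
*The probability that the lineages from distinct sites $x,y,z$ all meet by time $T$ is at most*
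$$
C\big(\omega_T(x-y)^2+\omega_T(x-z)^2+\omega_T(y-z)^2\big). \tag{2.9}
$$

*Proof.* Let $g_T(x)=\int_0^T\mathbb P(X_{2u}=x)\,du$. By (2.1), uniformly in $x$,
$$
4\pi\sigma^2g_T(x)=\log_+(T/|x|^2)+O(1).
$$
The strong Markov property gives $g_T(x)\le h_T(x)g_T(0)\le g_{2T}(x)$, and (2.8) follows.

We also have $\mathbb P(X_{2u}=x)\le C\min(u^{-1},|x|^{-2})$. For the second bound, one of the two halves of the path must cover distance $|x|/2$; apply Chebyshev's inequality to that half and the first bound to the other. Hence
$$
h_u(x)\le\frac{C\log(1+u/|x|^2)}{\log(eu)},\qquad u\ge1,\ x\ne0. \tag{2.10}
$$

To prove (2.9), ignore the marks. Let $Y^x,Y^y,Y^z$ be independent walks from $x,y,z$, and let $\tau$ be the meeting time of the first two. Conditioning at the first meeting among the three lineages, we see that it suffices to show
$$
\mathbb E[h_T(Y^x_\tau-Y^z_\tau);\ \tau\le T]\le C\omega_T(x-y)^2.
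$$
This is trivial unless $|x-y|^2\ge T^{3/4}$, which we now assume.

For $s\ge1$ we have $\sup_v\mathbb P(Y^z_s=v)\le C/s$ and $\sum_v\log_+(s/|v|^2)\le Cs$. By (2.8), the left side is thus at most
$$
\frac C{\log T}\,\mathbb E\Big[1+\log\frac T{\tau\vee1};\ \tau\le T\Big]\le\frac C{\log T}\sum_{0\le k\le\log T}h_{Te^{-k}}(x-y).
$$
By (2.10), the terms with $Te^{-k}\ge\sqrt T$ add up to at most $C\omega_T(x-y)^2\log T$. The others add up to at most $CT^{-1/4}\log T\le C/\log T$. $\square$

Let $B^{[d]}$ be the set of sites within sup-distance $d$ of $B$.

**Lemma 2.4** (bounds on the number of lineages). *For $t\ge1$ and $R\ge1$,*
$$
\mathbb E|\eta_t\setminus B^{[R\sqrt t]}|\le C(A+t)\rho(t)e^{-cR}, \tag{2.11}
$$
$$
e^{-\alpha t}A\rho(t)\le n(t)\le\rho(t)\big\{(L+2R\sqrt t)^2+C(A+t)e^{-cR}\big\}. \tag{2.12}
$$
*Moreover,*
$$
n(t)\le\frac{C\log t}{\log(t/A)},\qquad t\ge eA. \tag{2.13}
$$

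*Proof.* Marks may be ignored in the upper bounds.

*Step (i). Proof of (2.11) and (2.12).* Put $s_j=2^{-j}t$ and $a_j=2^{-j/4}R\sqrt t$ for $0\le j\le J$, where $s_J\in[1,2)$. Let $e_j=\mathbb E|\eta_{s_j}\setminus B^{[a_j]}|$. A lineage counted in $e_j$ was either outside $B^{[a_{j+1}]}$ at time $s_{j+1}$, or has since moved by more than $a_j-a_{j+1}$. By (2.1) and (2.2),
$$
e_j\le e_{j+1}+C2^j\rho(t)(A+R^2t)\exp(-cR2^{j/4}).
$$
Also $e_J\le CA\exp(-R2^{J/4})$, which is bounded by the last term above with $j=J$. Summing gives (2.11), and the upper bound in (2.12) follows.

For the lower bound, first ignore the marks. Let $V_x$ be the number of sites of $\mathbb Z^2$ whose lineage has met that of $x$ by time $t$. Translation invariance gives $\mathbb E(1/V_x)=\rho(t)$, and the number of lineages from $B$ at time $t$ is at least $\sum_{x\in B}1/V_x$. Given the arrows, any given lineage avoids the marks up to time $t$ with probability $e^{-\alpha t}$.

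*Step (ii). Loss of a fixed fraction.* Let $T_1$ exceed a large constant and let $T\ge eT_1$. We claim that there is $c_0\in(0,1/4]$ such that the system started from any set $\zeta$ of diameter at most $\sqrt{T_1}$ satisfies
$$
\mathbb EN_T\le(1-c_0)|\zeta|+\frac{4\log T}{\log(T/T_1)}. \tag{2.14}
$$
Write $k=|\zeta|$ and $w=\log(T/T_1)$. We may assume $k\ge4$ and $kw\ge\log T$.

For $x\in\zeta$, let $\Xi$ be the system started from $\zeta\setminus\{x\}$. If $\mathbb E|\Xi_T|\le k/2$ for some $x$, then $\mathbb EN_T\le k/2+1\le3k/4$ and we are done. Otherwise fix $x$, let $Y$ be an independent walk from $x$, and put
$$
O=\int_{T_1}^T\mathbf 1\{Y_u\in\Xi_u\}\,du.
$$
For $u\in[T_1,T]$, on average at least $k/4$ points of $\Xi_u$ lie within distance $C\sqrt u$ of $x$. So $\mathbb EO\ge ckw$ by (2.1).

We may realize $\Xi_u$ as a subset of the positions of $k-1$ independent walks. Then $O\le\sum_yO_y$, where $O_y$ is the time in $[T_1,T]$ that $Y$ spends with the walk from $y$. Given $Y$, the $O_y$ are independent with means at most $Cw$. The Markov property gives $\mathbb EO_y^2\le2g_T(0)\mathbb EO_y\le Cw\log T$. Thus $\mathbb EO^2\le C(kw)^2$, and $\mathbb P(O>0)\ge c$.

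Each $x$ therefore lies in a family of size at least two with probability at least $c$. The number of mergers is at least half the number of such $x$, which proves (2.14).

*Step (iii). Proof of (2.13).* Let $t=Ae^b$ and $t'=Ae^{(1+c_0)b}$, where $b$ exceeds a large constant $b_0$. Apply (2.14) with $\zeta=\eta_t\cap B^{[b\sqrt t]}$, $T_1=18b^2t$ and $T=t'-t$. Bound the remaining lineages by (2.11). This gives
$$
n(t')\le(1-c_0)n(t)+\frac{C\log t'}b.
$$
Hence $a(b):=b\,n(Ae^b)/\log(Ae^b)$ satisfies $a((1+c_0)b)\le(1-c_0^2)a(b)+C$. It is bounded on $[1,2b_0]$ by (2.12), and so it is bounded on $[1,\infty)$. $\square$

**Lemma 2.5** (young species). *Let $\tau=\min(A,1/\alpha)$ and assume $\log\tau\sim\lambda$. Then $\mathbb EK_\tau\sim\operatorname{Var}K_\tau\sim M_1$. If also $M_1\to\infty$, then $(K_\tau-\mathbb EK_\tau)/\sqrt{M_1}$ converges in law to $N(0,1)$.*

*Proof.* The counting process $K_t$ has compensator $\Gamma_t=\alpha\int_0^tN_u\,du$. By (2.12), $n(t)\le CA\rho(t)$ for $t\le\tau$. Moreover, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that
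$$
\Big|\frac{n(t)}{A\rho(t)}-1\Big|\le\varepsilon,\qquad 1\le t\le c_\varepsilon\tau.
$$
By (2.2), $\int_0^\tau\rho\sim\lambda^2/(4\pi\sigma^2)$, whereas $\int_{c_\varepsilon\tau}^\tau\rho=O(\lambda)$. So $\mathbb EK_\tau=\mathbb E\Gamma_\tau\sim M_1$.

Minkowski's inequality and (2.5) give
$$
\operatorname{Var}\Gamma_\tau\le\Big(\alpha\int_0^\tau\sqrt{n(t)}\,dt\Big)^2\le C\alpha^2A\tau\lambda=o(M_1).
$$
The martingale $K-\Gamma$ has unit jumps and predictable quadratic variation $\Gamma$. The variance asymptotics follow, and the martingale CLT gives the last assertion. $\square$

We turn to the old species. In the next two lemmas we assume that
$$
\alpha A\to0\qquad\text{and}\qquad r\to r_*\in(0,1]. \tag{2.15}
$$
Put
$$
\ell=\log\Big(e+\frac1{\alpha A}\Big),\qquad m=\frac1{\log(1/r)},\qquad t_u=\exp\big(e^{u/m}\log A\big),\quad0\le u\le1.
$$
Then $\ell\to\infty$ and $m\to m_*\in(0,\infty]$. Also $t_0=A$ and $t_1=eA+1/\alpha\sim1/\alpha$.

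Constants may now depend on $r_*$ as well, and $C_\varepsilon$ and $O_\varepsilon$ may depend on $\varepsilon$. The parameters $u,\delta,\varepsilon$ are held fixed as $\alpha\to0$, and inequalities are asserted for all sufficiently small $\alpha$. The definitions and (2.13) give
$$
\log t_u\asymp m\ell,\qquad \log\frac{t_{u+\delta}}{t_u}\asymp\delta\ell,\qquad \alpha t_u\le Ce^{-c(1-u)\ell},\qquad n(t_u)\le\frac{Cm}u. \tag{2.16}
$$

**Lemma 2.6** (error terms in one step). *Assume (2.15), and let $0<\varepsilon\le u<u+\delta<1$. Put*
$$
t=t_u,\quad T=t_{u+\delta}-t_u,\quad N=N_t,\quad K'=K_{t+T}-K_t,\quad \bar h=1-e^{-\delta/m}.
$$
*Let $G$ refer to $\Pi(t,t+T)$, and let $\mu,\Delta$ be the $\mathcal F_t$-measurable quantities of Lemma 2.2 with $\zeta=\eta_t$. Then:*

(a) *$\mathbb E\sum_{x\ne y\in\eta_t}|h_T^\alpha(x-y)-\bar h|=o(m)$ and $\operatorname{Var}\big(\mu-\bar h\binom N2\big)=o(m)$.*

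(b) *$\mathbb E\Delta\le C_\varepsilon\delta^2m$, $\ \mathbb E\mu^2\le C_\varepsilon\delta^2m^2$, and $\operatorname{Var}\mathbb E[G\mid\mathcal F_t]\le C_\varepsilon\delta^4m$.*

(c) *$\operatorname{Var}K'\le\mathbb EK'=o(m)$.*

(d) *Let $\varepsilon\le1/2$ and $s=t_{1-\varepsilon}$, and let $Q_\infty$ be the number of mergers after time $s$. Then $\mathbb EQ_\infty+\operatorname{Var}Q_\infty\le C\varepsilon m$, and $K_s-K_A$ has mean and variance $o(m)$.*

*Proof.* *Step (i). Most pairs have nearly the same meeting probability.* We show that
$$
\langle|\omega_T-\bar h|^4\rangle_t=o(m^{-2}), \tag{2.17}
$$
allowing also $u+\delta=1$. Put $b=\log(T/t)$ and $w(x)=1+\log_+(T/|x|^2)$. Since $b/\log T=\bar h+o(1/m)$ and $\log T\asymp m\ell$, it suffices to prove that $\langle|w-b|^4\rangle_t=o(m^2\ell^4)$. We split the pairs by distance.

For $t/\ell\le|x-y|^2\le18\ell^2t$, we have $|w-b|\le C\log\ell$. These pairs contribute $O(m^2\log^4\ell)$.

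For more distant pairs, $|w-b|\le C\ell$, and one of the two sites lies outside $B^{[\ell\sqrt t]}$. By (2.11), they contribute $O(m^2\ell^5e^{-c\ell})$.

The remaining pairs contribute at most
$$
n(t)\rho(t)\sum_{0<|v|^2<t/\ell}\Big(1+\log\frac t{|v|^2}\Big)^4=O(m^2\log^4\ell).
$$
This proves (2.17).

Now $\langle1\rangle_t\le n(t)^2$ and $\bar h\le\delta/m$. When $u+\delta<1$, (2.8) and (2.16) also give $|h_T^\alpha-\omega_T|\le o(1)(m^{-1}+\omega_T)$. By Hölder's inequality,
$$
\langle\omega_T^k\rangle_t\le Cu^{-2}\delta^km^{2-k}\quad(1\le k\le4),\qquad \langle|h_T^\alpha-\bar h|^2\rangle_t=o(1), \tag{2.18}
$$
and the first bound holds for $u+\delta=1$ as well.

*Step (ii). Proof of (a).* The first claim follows from (2.6), (2.18) and the Cauchy–Schwarz inequality. For the second, let $f$ be the positive or the negative part of $h^\alpha_T-\bar h$. By Lemma 2.1(a), the occupation indicators of disjoint pairs have nonpositive covariance. Hence
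$$
\operatorname{Var}\sum_{\{x,y\}\subset\eta_t}f(x-y)\le\mathbb E\sum_{x\in\eta_t}\Big(\sum_{y\in\eta_t\setminus\{x\}}f(x-y)\Big)^2\le C_\varepsilon m\langle f^2\rangle_t=o(m),
$$
where the second inequality uses Cauchy–Schwarz and (2.6).

*Step (iii). Proof of (b) and (c).* Write $\Omega_k=\sum_{x\ne y\in\eta_t}\omega_T(x-y)^k$. Lemma 2.3 and Cauchy–Schwarz give $\Delta\le CN\Omega_2$ and $\mu^2\le CN^2\Omega_2$. The variable $\binom{|F(x)|-1}2$ counts the pairs of other sites in the family of $x$, so (2.9) and Cauchy–Schwarz also give
$$
\sum_{x\in\eta_t}\Big(\mathbb E\Big[\tbinom{|F(x)|-1}2\,\Big|\,\mathcal F_t\Big]\Big)^2\le CN^3\Omega_4.
$$
Now (b) follows from (2.6), (2.18) and Lemma 2.1(c). For (c), use Lemma 2.1(a) and $\mathbb EK'\le\alpha Tn(t)$.

*Step (iv). Proof of (d).* Take $u=1-\varepsilon$ and $\delta=\varepsilon$, so that $T\sim1/\alpha$. Let $\mathbf e$ be exponential with rate $2\alpha$. By (2.8),
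$$
h_\infty^\alpha=\mathbb Eh_{\mathbf e}\le\mathbb Eh_{\mathbf e\vee T}\le C\,\mathbb E[1+\log_+(\mathbf e/T)]\,\omega_T\le C\omega_T.
$$
So the variable $W$ of $\Pi(s,\infty)$ has mean at most $C\varepsilon m$, by (2.6) and (2.18). The bounds on $Q_\infty$ follow from (2.3) and Lemma 2.1(b). Finally,
$$
\operatorname{Var}(K_s-K_A)\le\mathbb E(K_s-K_A)\le\alpha s\,n(A)\le Ce^{-c\varepsilon\ell}m\ell=o(m).\qquad\square
$$

For use in Section 3, we count lineages with weights. Given $\kappa\in(0,\infty]$, let $\phi(0)=0$ and $\phi(k)=1-e^{-\kappa km/A}$ for $k\ge1$. Let $Z_t$ be the sum of $\phi(|F|)$ over the families of $\Pi(0,t)$ alive at time $t$. Then $Z_t\le N_t$, with equality when $\kappa=\infty$.

**Lemma 2.7** (the mean number of lineages). *Assume (2.15) and let $0<u<1$.*

(a) *If $r_*=1$, then $\mathbb EZ_{t_u}/m\to(1/\kappa+u/2)^{-1}$. In particular, $n(t_u)\sim2m/u$.*

(b) *If $r_*<1$, then $n(t_u)\to\Psi(r_*^u)$.*

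*Proof.* *Step (i). Small $u$.* Let $\kappa<\infty$. We have $k\phi(1)-\binom k2\phi(1)^2\le\phi(k)\le k\phi(1)$ and $\phi(1)\sim\kappa m/A$. By (2.8) and (2.16),
$$
\sum_{x\ne y\in B}h_{t_u}(x-y)\le CA^2\,\frac{1+\log(t_u/A)}{\log t_u}\le\frac{CA^2u}m.
$$
Since $\alpha t_u\to0$, it follows that
$$
\kappa-C\kappa^2u-o(1)\le\mathbb EZ_{t_u}/m\le\kappa. \tag{2.19}
$$
As $\kappa$ is arbitrary, $\liminf n(t_u)/m$ tends to infinity as $u\downarrow0$.

*Step (ii). Proof of (a).* Use the notation of Lemma 2.6, and let $\phi_x\in[0,1]$ be the weight of $x\in\eta_t$. A surviving family $F\in\Pi(t,t+T)$ has weight $1-\prod_{x\in F}(1-\phi_x)$. Bonferroni's inequalities give
$$
\Big|Z_{t+T}-Z_t+\sum_F\sum_{\{x,y\}\subset F}\phi_x\phi_y\Big|\le U+K'.
$$
Also $\sum_{\{x,y\}\subset\eta_t}\phi_x\phi_y=Z_t^2/2+O(N)$, and $\operatorname{Var}Z_t\le n(t)$ by Lemma 2.1(b). Taking expectations and applying Lemma 2.6, we obtain
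$$
\mathbb EZ_{t_{u+\delta}}=\mathbb EZ_{t_u}-\tfrac12\bar h(\mathbb EZ_{t_u})^2+O_\varepsilon(\delta^2m)+o(m).
$$

The functions $u\mapsto\mathbb EZ_{t_u}/m$ are nonincreasing and bounded on compact subsets of $(0,1)$. By Helly's theorem, every subsequence has a further subsequence converging pointwise to some $z$. Since $m\bar h\to\delta$,
$$
|z(u+\delta)-z(u)+\tfrac12\delta z(u)^2|\le C_\varepsilon\delta^2,\qquad\varepsilon\le u<u+\delta<1.
$$
Thus $z'=-z^2/2$. Step (i) gives $z(0+)=\kappa$, also when $\kappa=\infty$, and this proves (a).

*Step (iii). Proof of (b).* Let $Q$ count the mergers in $(t,t+T]$. For $k\ge1$,
$$
\big|\mathbf 1\{N\ge k>N_{t+T}\}-Q\,\mathbf 1\{N=k\}\big|\le Q(Q-1)+K'.
$$
By (2.7), $\mathbb E[Q(Q-1)\mid\mathcal F_t]\le2\Delta+\mu^2$. As $m_*<\infty$, Lemmas 2.2 and 2.6 give
$$
\mathbb P(N_{t_u}\ge k)-\mathbb P(N_{t_{u+\delta}}\ge k)=\frac\delta{m_*}\binom k2\mathbb P(N_{t_u}=k)+O_\varepsilon(\delta^2)+o(1).
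$$

Take subsequential limits as before. The limiting laws are probability distributions by (2.16). They solve the forward equations of the pure death chain with rates $\binom k2/m_*$. This chain does not explode, so the limiting law at $u$ is obtained by running the chain for time $u-u_0$ from the limiting law at any $u_0\in(0,u)$. By Step (i) and (2.5), the law at $u_0$ escapes to infinity as $u_0\downarrow0$.

Hence $N_{t_u}$ converges in law to the block count of Kingman's coalescent at time $u/m_*$. The means converge by (2.5). The block count at time $v$ has mean $\Psi(e^{-v})$ [23], and $e^{-u/m_*}=r_*^u$. $\square$

*Proof of Theorem 1.2.* It suffices to show that $\mathbb ES\sim M_1+M_2$ along sequences of the following three types.

*Case 1: $\alpha A$ is bounded away from zero.* Let $\tau=\min(A,1/\alpha)$. By Lemma 2.1(a) and (2.12),
$$
\operatorname{Var}(S-K_\tau)\le\mathbb E(S-K_\tau)\le n(\tau)=O(\alpha A\lambda)=o(M_1). \tag{2.20}
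$$
Also $M_2\le C\log(eA+1/\alpha)=o(M_1)$ by (1.1). Lemma 2.5 gives the result.

*Case 2: (2.15) holds.* With $s$ and $Q_\infty$ as in Lemma 2.6(d),
$$
S=K_A+(K_s-K_A)+N_s-Q_\infty. \tag{2.21}
$$
If $r_*=1$, then $\mathbb EK_A\sim M_1$ by Lemma 2.5. If $r_*<1$, then $\mathbb EK_A\le CM_1\to0$ by (2.12). Lemmas 2.6(d) and 2.7, together with (1.1), therefore give
$$
\mathbb ES=(1+o(1))\big(M_1+\Psi(r^{1-\varepsilon})\big)+O(\varepsilon m).
$$
We have $m\le CM_2$, and the limit of $\Psi(r^{1-\varepsilon})/\Psi(r)$ tends to $1$ as $\varepsilon\downarrow0$. The result follows.

*Case 3: $\alpha A\to0$ and $r\to0$.* Here $M_1+M_2\to1$. For fixed $\varepsilon\in(0,1)$, the square $B$ is eventually contained in one of side $\lceil\alpha^{-\varepsilon/2}\rceil$. Case 2 gives $1\le\mathbb ES\le\Psi(\varepsilon)+o(1)$. Now let $\varepsilon\downarrow0$. $\square$

*Proof of Theorem 1.3.* If $\alpha A$ is bounded away from zero, the result follows from (2.20) and Lemma 2.5. Passing to subsequences, we may therefore assume (2.15) with $r_*=1$. Then $m\to\infty$ and $M_2\sim2m$. Put $M=M_1+2m/3$. We may also assume that $M_1/M\to\gamma\in[0,1]$.

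Fix $\varepsilon\in(0,1/3)$ and an integer $J$ so large that $\delta=(1-2\varepsilon)/J<\varepsilon/2$. Put $u_j=\varepsilon+j\delta$ and $\mathcal G_j=\mathcal F_{t_{u_j}}$. A subscript $j$ on $N,Q,G,K',\mu,\Delta$ refers to the step from $t_{u_j}$ to $t_{u_{j+1}}$. Let $n_j=n(t_{u_j})$, and define
$$
Y_j=\frac{N_{t_{u_j}}-n_j}{\sqrt m},\qquad \xi_j=\frac{Q_j-\mathbb E[Q_j\mid\mathcal G_j]}{\sqrt m}.
$$

*Step (i). Linearization.* By (2.3),
$$
N_{t_{u_{j+1}}}=N_j-\bar h\binom{N_j}2-\Big(\mu_j-\bar h\binom{N_j}2\Big)+\mathbb E[G_j\mid\mathcal G_j]-K'_j-\sqrt m\,\xi_j.
$$
Up to an additive constant, $\binom{N_j}2$ equals $(n_j-\frac12)(N_j-n_j)+\frac12(N_j-n_j)^2$. Lemma 2.7(a) gives $\bar h(n_j-\frac12)\to2\delta/u_j$. By (2.5), $\bar h(N_j-n_j)^2$ is bounded in $L^2$. Centring the identity and using the variance bounds in Lemma 2.6(a)–(c), we get
$$
Y_{j+1}=\Big(1-\frac{2\delta}{u_j}\Big)Y_j-\xi_j+e_j,\qquad\|e_j\|_2\le C_\varepsilon\delta^2+o(1).
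$$

For $-1\le j<J$, put
$$
\beta_j=\prod_{j<i<J}\Big(1-\frac{2\delta}{u_i}\Big)=\frac{u_{j+1}^2}{(1-\varepsilon)^2}+O_\varepsilon(\delta).
$$
Then $0\le\beta_j\le1$ and $Y_J=\beta_{-1}Y_0+\sum_{j=0}^{J-1}\beta_j(e_j-\xi_j)$. Since $\|Y_0\|_2^2\le3/\varepsilon$, the first term has norm at most $C\varepsilon^{3/2}+C_\varepsilon\delta$. Substituting in (2.21) and using Lemma 2.6(d) gives
$$
S-\mathbb ES=(K_A-\mathbb EK_A)-\sqrt m\sum_{j=0}^{J-1}\beta_j\xi_j+\mathcal R,
\qquad
\limsup\frac{\|\mathcal R\|_2}{\sqrt m}\le C\sqrt\varepsilon+C_\varepsilon\delta. \tag{2.22}
$$

*Step (ii). The noise.* Put $v_j=2\delta/u_j^2$. Since $N_j/m\to2/u_j$ in $L^2$, Lemma 2.6(a) gives $\mu_j/m\to v_j$ in $L^1$. Apply Lemma 2.2 conditionally on $\mathcal G_j$, and use Lemma 2.6(b). Uniformly for bounded $\theta$, we obtain
$$
\mathbb E\xi_j^2=v_j+O_\varepsilon(\delta^2)+o(1),
\qquad
\mathbb E\big|\mathbb E[e^{i\theta\xi_j}\mid\mathcal G_j]-e^{-\theta^2v_j/2}\big|\le C_\varepsilon\theta^2\delta^2+o(1). \tag{2.23}
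$$
Moreover,
$$
\sum_{j=0}^{J-1}\beta_j^2v_j=\frac1{(1-\varepsilon)^4}\int_\varepsilon^{1-\varepsilon}2u^2\,du+O_\varepsilon(\delta)=\frac23+O(\varepsilon)+O_\varepsilon(\delta). \tag{2.24}
$$

*Step (iii). Conclusion.* Let $\tilde S=S-\mathbb ES-\mathcal R$. The variable $K_A$ is $\mathcal G_0$-measurable, and the $\xi_j$ are martingale differences. So Lemma 2.5, (2.23) and (2.24) give
$$
\operatorname{Var}\tilde S/M=1+O(\varepsilon)+O_\varepsilon(\delta)+o(1).
$$
Now fix $\theta$ and condition successively on $\mathcal G_{J-1},\dots,\mathcal G_0$. Since $m/M\le3/2$, (2.23) gives
$$
\mathbb Ee^{i\theta\tilde S/\sqrt M}=\mathbb Ee^{i\theta(K_A-\mathbb EK_A)/\sqrt M}\,\exp\Big(-\frac{\theta^2m}{2M}\sum_{j=0}^{J-1}\beta_j^2v_j\Big)+O_\varepsilon(\theta^2\delta)+o(1).
$$
The first factor tends to $e^{-\gamma\theta^2/2}$ by Lemma 2.5: use its variance estimate if $\gamma=0$ and its CLT if $\gamma>0$. Also $2m/(3M)\to1-\gamma$.

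Let $\alpha\to0$, then $J\to\infty$, and finally $\varepsilon\downarrow0$. In view of (2.22) and (2.24), we conclude that $\operatorname{Var}S\sim M$ and that $\mathbb Ee^{i\theta(S-\mathbb ES)/\sqrt M}\to e^{-\theta^2/2}$. $\square$

*Proof of Corollary 1.5.* In all three cases $r\to1$. If $\alpha A\ge1$, then $M_2=o(M_1)$, as noted above. If $\alpha A\le1$, then (1.1) gives
$$
M_2\sim\frac{2\lambda}{\log(e+1/(\alpha A))},\qquad \frac{M_1}{M_2}\sim\frac{\lambda\,\psi(\alpha A)}{8\pi\sigma^2},\qquad\psi(x):=x\log(e+1/x).
$$
The function $\psi$ is increasing and regularly varying at $0$ with index $1$, and $\psi(\alpha A_*)\sim8\pi\sigma^2/\lambda$. So $M_1/M_2$ has the same limit in $[0,\infty]$ as $A/A_*$. Now apply Theorems 1.2 and 1.3. $\square$

## 3 An application to species abundances

The *abundance* of a species is the number of sites of $B$ that it occupies. For large squares, Bramson, Cox and Durrett [7] showed that the rescaled logarithms of the abundances have a triangular limiting distribution. Abundances are then spread over many orders of magnitude. In the intermediate regime, by contrast, most species have abundances of the same order.

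**Theorem 3.1** (the broken-stick law). *Assume that $\log A\sim\lambda$ and $\alpha A\to0$. For $y>0$, let $S(y)$ be the number of species with abundance greater than $yA/M_2$. Then*
$$
S(y)/M_2\to e^{-y}\quad\text{in }L^2.
$$

**Remark 3.2** (interpretation). If $A/A_*\to0$, then $S/M_2\to1$ in probability. The empirical distribution of the abundances, divided by their mean $A/S$, then converges in probability to the standard exponential law. This is the law obtained by breaking a stick at many independent uniform points, which MacArthur [18] proposed as a model for abundances. It also describes the block sizes of Kingman's coalescent at small times [15].

*Proof of Theorem 3.1.* Condition (2.15) holds with $r_*=1$. Fix $\kappa<\infty$ and put $Z^*=\sum_{F\in\Pi(0,\infty)}\phi(|F|)$. Let $s$ and $Q_\infty$ be as in Lemma 2.6(d). Each merger lowers the total weight by at most one, and $\phi(k)\le\kappa km/A$. Hence
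$$
-Q_\infty\le Z^*-Z_s\le\frac{\kappa m}A\,\#\{x\in B:\text{the lineage of }x\text{ has died by time }s\}.
$$
The right side has mean at most $\kappa m\alpha s=o(m)$, and $\mathbb EQ_\infty\le C\varepsilon m$. Applying Lemma 2.7(a) and letting $\varepsilon\downarrow0$, we get $\mathbb EZ^*/m\to(1/\kappa+1/2)^{-1}$.

Let $2mH(y)$ be the expected number of species with abundance greater than $yA/(2m)$. Then, for every $\kappa>0$,
$$
\int_0^\infty e^{-\kappa y/2}H(y)\,dy=\frac{\mathbb EZ^*}{\kappa m}\longrightarrow\frac1{1+\kappa/2}.
$$
The limit is the Laplace transform of $e^{-y}$. Since $H$ is nonincreasing, the continuity theorem for Laplace transforms gives $H(y)\to e^{-y}$ locally uniformly on $(0,\infty)$. As $M_2\sim2m$, it follows that $\mathbb ES(y)/M_2\to e^{-y}$. Finally, $\operatorname{Var}S(y)\le\mathbb ES(y)$ by Lemma 2.1(b), and $M_2\to\infty$. $\square$
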